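\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\mE{{\mathbb E}}
\def\mN{{\mathbb N}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\sG{{\mathscr G}}
\def\sI{{\mathscr I}}
\def\sM{{\mathscr M}}
\def\sN{{\mathscr N}}
\def\dist{\mathrm{dist}}
\def\Ran{\mathrm{Ran}\,}
\def\Span{\mathrm{Span}}
\allowdisplaybreaks

\begin{document}

\title{Strong Feller properties for degenerate SDEs with arbitrary L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

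\begin{abstract}
For an SDE with analytic drift and arbitrary additive L\'evy noise, we give a necessary and sufficient condition for the strong Feller property. Neither regularity of the L\'evy measure nor a growth bound on the drift is assumed. For smooth drifts, we prove the strong Feller property under the full H\"ormander condition for a class of noises that contains the subordinate Brownian motions. This improves a theorem of Dong, Peng, Song and Zhang. We also show that a smooth drift satisfying H\"ormander's condition can destroy the absolute continuity of the noise, and we answer a question of Kulik.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a L\'evy process in $\mR^d$ with Gaussian covariance $Q$ and L\'evy measure $\nu$, and let $b:\mR^d\to\mR^d$ be smooth. Consider the SDE
\begin{align}
\dif X_t=b(X_t)\dif t+\dif L_t,\ \ X_0=x.\label{SDE}
\end{align}
Since $X-L$ solves an ODE, there is a unique solution $X_t(x)$ up to an explosion time $\zeta(x)$. We put
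$$
P_tf(x):=\int f(y)P_t(x,\dif y):=\mE\big[f(X_t(x))1_{t<\zeta(x)}\big].
$$
The semigroup is strong Feller if $P_tf$ is continuous for all $t>0$ and all bounded Borel $f$.

Let $V$ be the smallest linear subspace of $\mR^d$ such that
$$
\Ran Q\subset V,\ \ \nu(\mR^d\setminus V)<\infty.
$$
If we delete from $L$ its jumps outside $V$, the component orthogonal to $V$ of what remains is $ct$ for some vector $c$. We move $c$ into the drift, and so {\it we always assume $c=0$}. This is automatic when $L$ takes values in $V$.

We regard the elements of $V$ as constant vector fields and write $[U,U']=(\nabla U')U-(\nabla U)U'$. Let
$$
\sI:=\Span\Big\{[U_1,[U_2,\cdots,[U_n,[v,b]]\cdots]]:\ n\geq0,\ v\in V,\ U_i\in V\cup\{b\}\Big\}.
$$
By Jacobi's identity, $\sI$ contains the bracket of any two elements of the Lie algebra $\mR b+V+\sI$. Set $I(x):=\{U(x):U\in\sI\}$, and let $\pi_x$ be the orthogonal projection onto $I(x)^\perp$. The full parabolic H\"ormander condition at $x$ is
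\begin{align}
V+I(x)=\mR^d.\label{Hor}
\end{align}

Dong, Peng, Song and Zhang \cite[Theorem 1.3]{DPSZ} proved that $x\mapsto P_t(x,\cdot)$ is continuous in total variation under three assumptions. The noise is $AW_{S_t}$, where $A$ is a matrix, $W$ is a Brownian motion and $S$ is a pure jump multivariate subordinator with strictly positive components. There is a suitable Lyapunov function. Finally, (\ref{Hor}) holds with only those brackets in which $U_1=\cdots=U_n=b$.

Our first aim is to find the exact condition, for every L\'evy noise, when $b$ is real analytic. It turns out to be
\begin{align}
\pi_xL_t\mbox{ has a density on $I(x)^\perp$ for every }t>0.\label{H}
\end{align}
This condition implies (\ref{Hor}). It holds trivially if $I(x)=\mR^d$.

\begin{theorem}\label{Th1}
Let $L$ be any L\'evy process, and let $b$ be analytic near $x$. The following are equivalent.
\begin{enumerate}[(i)]
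\item Condition (\ref{H}) holds at $x$.
\item For every $t>0$, $y\mapsto P_t(y,\cdot)$ is continuous at $x$ in total variation.
\item For every $t>0$ and every bounded Borel $f$, $P_tf$ is continuous at $x$.
\item For every $t>0$, $P_t(x,\cdot)$ is absolutely continuous.
\end{enumerate}
\end{theorem}

Thus the drift regularizes the directions in $I(x)$ however singular the noise is, and it does not help in the other directions. For $b=0$, condition (\ref{H}) is the absolute continuity of $L_t$ itself, for which no general criterion in terms of $\nu$ is known (cf. \cite{NS,Si}). In the situations of interest in ergodic theory this difficulty disappears.

\begin{corollary}\label{Co}
Let $b$ be analytic on $\mR^d$. Assume either that $b(x_0)\in V$ and $\det\nabla b(x_0)\neq0$ for some $x_0$, or that $L$ takes values in $V$ and $(P_t)$ has an invariant probability measure. Then $(P_t)$ is strong Feller if and only if (\ref{Hor}) holds at every point.
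\end{corollary}

Our second aim is to treat smooth drifts, for which we need some definitions. A measure is {\it absolutely continuous along} $e\neq0$ if it vanishes on every Borel set that meets each line parallel to $e$ in a null set. Let $G$ be the span of $\Ran Q$ and of those $e$ along which some infinite measure $\nu'\leq\nu$ is absolutely continuous. If $e\notin V$, such a $\nu'$ would vanish on $V$, which is impossible. Hence $G\subset V$. We call $L$ {\it non-flat} if for each subspace $W$ with $G\subset W\subsetneq V$ there is a $k\in\mN$ such that
\begin{align}
\nu\{z\in V:\ |z|\leq1,\ \dist(z,W)>|z|^k\}=\infty.\label{NF}
\end{align}
This always holds if $G=V$ or $\dim V=1$.

We also consider a condition that allows atomic L\'evy measures.
\begin{enumerate}
\item[{\bf (K)}] For each small $\eps>0$ there are a matrix $0\leq Q_\eps\leq Q$ and a measure $\nu_\eps\leq\nu$ carried by $\{z\in V:|z|\leq\eps\}$ such that
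$$
\kappa_\eps\eps^2|v|^2\leq\langle Q_\eps v,v\rangle+\int\langle z,v\rangle^2\nu_\eps(\dif z)\leq C\kappa_\eps\eps^2|v|^2,\ \ v\in V,
$$
where $C$ is fixed and $\kappa_\eps/\log\log(1/\eps)\to\infty$ as $\eps\to0$.
\end{enumerate}
All stable processes satisfy {\bf (K)}. Kallenberg's condition \cite{Ka} for real L\'evy processes has $\log$ in place of $\log\log$.

\begin{theorem}\label{Th2}
Let $b$ be smooth. Statements (ii)--(iv) of Theorem \ref{Th1} hold in each of the following cases.
\begin{enumerate}[(a)]
\item $L$ is non-flat, (\ref{H}) holds at $x$, and $\dim I(y)$ is constant near $x$.
\item $L$ is non-flat and $G+I(x)=\mR^d$.
\item $L$ satisfies {\bf (K)} and (\ref{Hor}) holds at $x$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Re}
The L\'evy measure of the noise $AW_{S_t}$ of \cite{DPSZ} is, off the origin, the mixture of the Gaussian laws $N(0,A\,\mathrm{diag}(u)A^*)$ under the L\'evy measure $\nu_S(\dif u)$ of $S$ (cf. \cite{BPS}). The part coming from $\{u_k>0\}$ has infinite mass and is absolutely continuous along the $k$-th column of $A$, if that column is nonzero. Hence $G=V=\Ran A$. Case (b) therefore gives the theorem of \cite{DPSZ} with no Lyapunov function, with all brackets allowed, and with the rank condition required only at the point under study.

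For example, let $b(x)=(-x_1,x_1^2-x_2)$ and $V=\mR\times\{0\}$. The rank condition of \cite{DPSZ} fails at the origin. However $I(x)=\mR^2$ everywhere, so every noise with this $V$ gives a strong Feller semigroup.
\end{remark}

One would like Theorem \ref{Th1} to hold for all smooth drifts. At the least, one would expect H\"ormander's condition to suffice whenever $L_t$ has a density on $V$ for all $t>0$. Both statements are false.

\begin{theorem}\label{Th3}
In $\mR^2$ there are L\'evy processes $L$ and smooth drifts $b$ with bounded derivatives of each of the following two kinds:
\begin{enumerate}[(i)]
\item $V=\mR^2$ and $\det\nabla b>0$ everywhere, so that $I\equiv\mR^2$;
\item $L=(Z,0)$, where $Z_t$ has a density for every $t>0$, and $(1,0)$ and $\p_1b$ span $\mR^2$ at every point;
\end{enumerate}
such that for some $x$ and all small $t>0$, $P_t(x,\cdot)$ is not absolutely continuous. In both cases $(P_t)$ is not strong Feller.
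\end{theorem}

Condition (\ref{H}) holds everywhere in both examples. So neither non-flatness nor the constancy of $\dim I$ can be dropped from Theorem \ref{Th2}(a). We do not obtain a necessary and sufficient condition for general smooth drifts.

The earlier results closest to ours are the following.
\begin{itemize}
\item Zhang \cite{Zh} proved the existence of densities for subordinate Brownian noise under the rank condition later used in \cite{DPSZ}. Song and Zhang \cite{SZ} proved the strong Feller property under a similar rank condition when $\nu$ has a differentiable stable-like density.
\item Hao, Peng and Zhang \cite{HPZ} used all brackets, allowed multiplicative noise and obtained smooth densities, for the L\'evy measure $|z|^{-d-\alpha}\dif z$. Picard \cite{Pi} and Kunita \cite{Kun} obtained smooth densities under order conditions, which are power bounds on the small jumps. We do not address smoothness or multiplicative noise.
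\item Nourdin and Simon \cite{NS} showed that for $d=1$ a locally strictly monotone drift produces a density as soon as $\nu$ is infinite. They also showed that for $d=1$ the absolute continuity of $L_t$ always passes to $X_t$. By Theorem \ref{Th3}(ii), this does not extend to hypoelliptic systems.
\item Simon \cite{Si} found the exact condition for absolute continuity when $b(x)=Bx$ with $B$ invertible. The space $V$ appears in his proof. Theorem \ref{Th1} covers singular $B$ as well, with $I=\sum_{k\geq1}B^kV$.
\item Kulik \cite{Ku1,Ku2} proved absolute continuity and continuity in variation for general $\nu$ and nondegenerate drifts. In \cite[Section 2.1]{Ku1} he asked whether $V=\mR^d$ and $\det\nabla b(x)\neq0$ suffice for absolute continuity. The answer is yes for analytic $b$ by Theorem \ref{Th1}, and no for smooth $b$ by Theorem \ref{Th3}(i).
\end{itemize}

We take from \cite{Ku1,Ku2,NS,Si} the idea of differentiating in the jump times, which is a form of the stratification method \cite{DLS}. The use of the zero-one law follows the probabilistic proof of H\"ormander's theorem (cf. \cite[Section 2.3]{Nu}). The main new point in the positive results is Lemma \ref{Le2}: variations that leave $L_t$ fixed already reach all of $I(x)$, for any $\nu$ when $b$ is analytic. The proof of Theorem \ref{Th2}(c) is a variant of the approximation method of \cite{FP,DF}.

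Finally we return to the chain of oscillators treated in \cite{DPSZ}. For smooth $U_1,U_2:\mR\to\mR$ and real $\gamma_i$, let
$$
E(z):=\sum_{i=1}^nU_1(z_i)+\sum_{i=1}^{n-1}U_2(z_{i+1}-z_i),
$$
and consider
\begin{align}
\dif z_i=u_i\dif t,\ \ \dif u_i=-(\p_{z_i}E(z)+\gamma_iu_i)\dif t+\dif L^i_t,\ \ i=1,\cdots,n.\label{Ch}
\end{align}
Assume that the noise takes values in $V$ and that $\p_{u_1}\in V$. In particular, it may act on the first particle only.

\begin{proposition}\label{Pr}
If $U_2''$ has no zero of infinite order, then (\ref{Hor}) holds everywhere for (\ref{Ch}). The semigroup is then strong Feller if $G=V$ or if {\bf (K)} holds. If moreover $U_1,U_2$ are analytic and $E$ has a nondegenerate critical point, it is strong Feller with no further condition on the noise.
\end{proposition}

\section{Proof of Theorem \ref{Th1}}

We write $\|\cdot\|$ for the total variation norm and $\mathrm{s}(\mu)$ for the mass of the singular part of $\mu$.

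\begin{lemma}\label{Le1}
\begin{enumerate}[(i)]
\item If $A$ is Lebesgue null, then $P_t(y,A)=0$ for almost all $y$.
\item $\mathrm{s}(P_t(x,\cdot))$ and $\|P_t(x,\cdot)-P_t(y,\cdot)\|$ are nonincreasing in $t$.
\item Let $\bar P_t$ be obtained by deleting the jumps outside $V$ and replacing $b$ with some $\bar b\in C^\infty_c$ equal to $b$ near $x$. Then $\|P_t(y,\cdot)-\bar P_t(y,\cdot)\|\to0$ as $t\to0$, uniformly for $y$ near $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each path of $L$, the map $y\mapsto X_t(y)$ is a local diffeomorphism on the open set $\{\zeta>t\}$. Hence (i) follows from Fubini's theorem, and (ii) follows from (i) and the Markov property. For (iii), let $\bar b=b$ on the ball of radius $3\rho$ about $x$, and let $|y-x|<\rho$ and $t\|\bar b\|_\infty<\rho$. The two solutions agree on $[0,t]$ if $\sup_{s\leq t}|L_s|<\rho$ and no jump has been deleted by time $t$. The probability of this event tends to $1$.
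\end{proof}

In Theorem \ref{Th1}, (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(iv) follows from Lemma \ref{Le1}(i). By Lemma \ref{Le1}(ii), statements (ii) and (iv) are equivalent respectively to
\begin{align}
\lim_{t\to0}\limsup_{y\to x}\|P_t(y,\cdot)-P_t(x,\cdot)\|=0\ \ \mbox{ and }\ \ \lim_{t\to0}\mathrm{s}(P_t(x,\cdot))=0.\label{Small}
\end{align}
So they hold for $P$ if and only if they hold for $\bar P$. The deleted jumps form an independent compound Poisson process, which vanishes at time $t$ with positive probability. Deleting them therefore does not affect (\ref{H}), and clearly it does not affect $V$, $G$, non-flatness or {\bf (K)}. Thus in this section and the next we may assume that
$$
b\in C^\infty_c\ \mbox{ and $L$ takes values in $V$.}
$$
Let $J_s:=\nabla X_s(x)$ and $K_s:=J_s^{-1}$, so that $\dot K_s=-K_s\nabla b(X_s)$. Define the random subspaces
\begin{align*}
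S_t&:=\Span\big\{K_s(b(X_s)-b(X_{s-})),\ K_s\nabla b(X_s)q:\ 0<s<t,\ q\in\Ran Q\big\},\\
S'_t&:=\Span\big\{K_sv:\ 0\leq s<t,\ v\in V\big\}.
\end{align*}

\begin{lemma}\label{Le2}
Suppose that $b$ is analytic near $x$, or that $L$ is non-flat. Then almost surely, $I(x)\subset S_t$ and $V+I(x)\subset S'_t$ for all $t>0$.
\end{lemma}
\begin{proof}
Let $R_t$ stand for $S_t$ or $S'_t$. By Blumenthal's law, $R_{0+}:=\cap_{t>0}R_t$ is deterministic. Since $R_t$ is an increasing family of subspaces, it equals $R_{0+}$ for small $t$. Fix an open ball $O$ centered at $x$, on which $b$ is analytic in the analytic case. Let $\tau>0$ be the first time that $R_t\neq R_{0+}$ or that $X$ leaves the concentric ball of half the radius. Let $\xi$ be a row vector annihilating $R_{0+}$. It suffices to show that $\xi$ annihilates $I(x)$.

The process $Z_s:=(X_s,\xi K_s)$ solves
$$
\dif Z_s=B(Z_s)\dif s+(\dif L_s,0),\ \ B(y,\eta):=(b(y),-\eta\nabla b(y)).
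$$
We identify $v\in V$ with $(v,0)$. We work with functions on $O\times\mR^d$ that are analytic in the analytic case and smooth in the non-flat case. Among them, let
\begin{align*}
\sN&:=\{f:\mbox{ a.s. }f(Z_s)=0\mbox{ for all }s<\tau\},\\
\sN'&:=\{f:\mbox{ a.s. }f(Z)\mbox{ is continuous on }[0,\tau),\mbox{ and }\p_qf\in\sN\mbox{ for all }q\in\Ran Q\}.
\end{align*}
The continuous part of the quadratic variation of $f(Z)$ is $\int\langle Q\nabla_yf,\nabla_yf\rangle(Z_s)\dif s$. Together with right-continuity this gives $\sN\subset\sN'$. Let
$$
W:=\{v\in V:\ \p_v\sN'\subset\sN\}.
$$
This is a subspace containing $\Ran Q$.

(1) We show that $G\subset W$. Let $\nu'\leq\nu$ be infinite and absolutely continuous along $e$. The restriction of $\nu$ to $A:=\{\dif\nu'/\dif\nu>0\}$ has the same two properties. Let $f\in\sN'$. For each point $w$, the set
$$
\{z:\ f(w+z)=f(w),\ \p_ef(w+z)\neq0\}
$$
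meets each line parallel to $e$ in a countable set. By the compensation formula, almost surely $\p_ef(Z_s)=0$ at every $s<\tau$ with $\Delta L_s\in A$. These times are dense, so $\p_ef\in\sN$.

(2) We show that $W=V$. Suppose not. For $z\in V$ write $z=z'+z''$ with $z'\in W$ and $z''\perp W$. Let $A:=V\setminus W$ in the analytic case, and let $A$ be the set in (\ref{NF}) in the non-flat case. Then $\nu(A)=\infty$; in the analytic case this is the minimality of $V$. Since the sphere is compact and $\nu$ is finite away from $0$, there is a unit vector $e\in V\cap W^\perp$ such that
\begin{align}
\nu\Big\{z\in A:\ |z|<\delta,\ \big|z''/|z''|-e\big|<\delta\Big\}=\infty\ \mbox{ for all }\delta>0.\label{Cone}
\end{align}
Let $f\in\sN'$. Because $\sN\subset\sN'$, every derivative of $f$ of positive order along $W$ vanishes at $Z_{s-}$ for $s<\tau$. Hence, for small $z\in A$,
\begin{align}
f(Z_{s-}+z')-f(Z_{s-})=o(|z''|),\label{Flat}
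\end{align}
locally uniformly in $s$. Indeed, the left side is zero in the analytic case, and it is $O(|z|^{k+1})$ in the non-flat case.

By (\ref{Cone}), almost surely every $s<\tau$ is the decreasing limit of jump times $s_n$ whose jumps $z_n\in A$ satisfy $z_n\to0$ and $z_n''/|z_n''|\to e$. We have $f(Z_{s_n-}+z_n)=f(Z_{s_n-})$, so (\ref{Flat}) gives
$$
\p_ef(Z_s)=\lim_{n\to\infty}\frac{f(Z_{s_n-}+z_n'+z_n'')-f(Z_{s_n-}+z_n')}{|z_n''|}=0.
$$
Thus $e\in W$, a contradiction.

(3) Let $f\in\sN$. By step (2), all derivatives of $f$ along $V$ lie in $\sN$. So for $t<\tau$, It\^o's formula reduces to $0=\int_0^tBf(Z_s)\dif s$, and $Bf\in\sN$.

For a vector field $U$ put $h_U(y,\eta):=\eta U(y)$. Then
$$
\p_vh_U=h_{[v,U]},\ \ Bh_U=h_{[b,U]}.
$$
If $R=S$, then $h_b\in\sN'$. If $R=S'$, then $h_v\in\sN$ for $v\in V$. In both cases $h_{[v,b]}\in\sN$, and by induction $h_U\in\sN$ for all $U\in\sI$. At time $0$ this reads $\xi U(x)=0$.
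\end{proof}

We shall use the following theorem of Alexandrova, Bogachev and Pilipenko \cite[Corollary 2.7]{ABP}. Let $f_n\to f$ in $W^{1,p}_{loc}(\mR^r;\mR^r)$ with $p\geq r$, and let $A\subset\{\det\nabla f\neq0\}$ have finite measure. Then the images of Lebesgue measure on $A$ under $f_n$ converge in variation to its image under $f$. For locally Lipschitz $f$, the latter image is absolutely continuous by the area formula.

\begin{lemma}\label{Le3}
Let $\sG$ be a $\sigma$-field and $\Theta$ a $\sG$-measurable random vector. Let $U$ be a random vector of finite $\sG$-measurable dimension whose conditional law given $\sG$ is absolutely continuous. Let $u\mapsto F_y(u)\in\mR^r$ be $\sG$-measurable locally Lipschitz maps such that almost surely $F_y\to F_x$ in $W^{1,\infty}_{loc}$ as $y\to x$. Put $E:=\{\mathrm{Rank}\,\nabla F_x(U)=r\}$. Then the law of $(\Theta,F_y(U))$ under $\mP|_E$ converges in variation to that of $(\Theta,F_x(U))$, and the limit is absolutely continuous with respect to $\mathrm{Law}(\Theta)\otimes\mathrm{Leb}$.
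\end{lemma}
\begin{proof}
By approximation in $L^1$, the quoted theorem extends to integrable densities that vanish outside $\{\det\nabla f\neq0\}$. Split $E$ according to the first nonzero $r\times r$ minor of $\nabla F_x(U)$. On each piece, condition on $\sG$ and on the coordinates of $U$ outside that minor, and apply the theorem along a sequence $y_n\to x$. Then integrate, using dominated convergence.
\end{proof}

\begin{lemma}\label{Le4}
Let $t>0$, and let $\varpi:\mR^d\to\mR^r$ be a linear map with $\varpi J_tS_t=\mR^r$ almost surely. Then the law of $(L_t,\varpi X_t(y))$ is continuous in variation at $y=x$, and at $y=x$ it is absolutely continuous with respect to $\mathrm{Law}(L_t)\otimes\mathrm{Leb}$.
\end{lemma}
\begin{proof}
On $[0,t]$ the Gaussian part of $L$ can be written as
\begin{align}
\sum_\alpha q_\alpha\Big(\xi_{\alpha0}\frac st+\sum_{k\geq1}\xi_{\alpha k}\sin\frac{k\pi s}{t}\Big),\label{KL}
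\end{align}
where $(q_\alpha)$ is a basis of $\Ran Q$ and the $\xi_{\alpha k}$ are independent nondegenerate Gaussian variables. Fix $n$. Let $U$ consist of the $\xi_{\alpha k}$ with $1\leq k\leq n$ and of the times, listed in random order, of the jumps of norm greater than $1/n$ in $[0,t]$. Let $\sG$ be generated by the number and values of these jumps, by the smaller jumps, and by the other $\xi_{\alpha k}$. Given $\sG$, the coordinates of $U$ are independent and are Gaussian or uniform. Moreover, $L_t$ is $\sG$-measurable.

For a bounded path $\ell$, let $Y(y,\ell)$ solve $Y_s=y+\int_0^sb(Y_r+\ell_r)\dif r$. By Gronwall's inequality, $Y_t$ is Lipschitz in $\ell\in L^1(0,t)$. Let $\ell(u)$ be the path obtained from $L$ on replacing $U$ by $u$, and set
$$
F_y(u):=\varpi\big(Y_t(y,\ell(u))+L_t\big).
$$
Then $F_y$ is Lipschitz and $F_y(U)=\varpi X_t(y)$.

If a jump at time $T\in(0,t)$ is delayed by $\eps$ and no other jump occurs at $T$, then $Y_{T+\eps}$ changes by $\eps(b(X_{T-})-b(X_T))+o(\eps)$. Hence, for almost all $u$,
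\begin{align}
\p_TY_t=J_tK_T\big(b(X_{T-})-b(X_T)\big),\ \ \
\p_{\xi_{\alpha k}}Y_t=\int_0^tJ_tK_s\nabla b(X_s)q_\alpha\sin\frac{k\pi s}{t}\dif s,\label{Der}
\end{align}
with $\p_TY_t=0$ for $T\notin[0,t]$. Here $X,J,K$ are computed from $y$ and $\ell(u)$. These expressions are Lipschitz in $y$, uniformly in $u$, so $F_y\to F_x$ in $W^{1,\infty}$.

At $y=x$ and $u=U$, the span of the vectors (\ref{Der}) increases to $J_tS_t$ as $n\to\infty$, because the sines are total in $L^2(0,t)$. Thus the event $E$ of Lemma \ref{Le3} has probability tending to $1$. That lemma with $\Theta=L_t$ finishes the proof.
\end{proof}

\begin{lemma}\label{Le5}
Let $O$ be a convex open neighbourhood of $x$, and suppose that a subspace $V_1\subset V$ satisfies $V_1\oplus I(y)=\mR^d$ for all $y\in O$. Then there is a smooth $\varphi:O\to I(x)^\perp$ such that $\nabla\varphi(x)=\pi_x$ and, for $y\in O$ and $v\in V$,
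$$
\ker\nabla\varphi(y)=I(y),\ \ \nabla\varphi(y)v=\pi_xv,\ \ \nabla\varphi(y)b(y)=\pi_xb(x).
$$
As long as $X(y)$ and $X(y)-L$ stay in $O$,
\begin{align}
\varphi(X_t(y))=\varphi(y)+t\pi_xb(x)+\pi_xL_t.\label{Fac}
\end{align}
\end{lemma}
\begin{proof}
Let $\omega$ be the smooth $I(x)^\perp$-valued $1$-form that vanishes on $I(y)$ and equals $\pi_x$ on $V_1$. For $U,U'\in\mR b+V+\sI$ we have $\omega([U,U'])=0$, and so
$$
\dif\omega(U,U')=U(\omega(U'))-U'(\omega(U)).
$$
The fields in $V_1+\sI$ span $\mR^d$ at each point, and $\omega$ is constant on each of them. Hence $\dif\omega=0$. The same identity, with $U'\in V_1+\sI$, now shows that $\omega(U)$ is constant for $U=b$ and for $U\in V$. Let $\varphi$ be a primitive of $\omega$. With $Y=X-L$ we have $\varphi(X_s)=\varphi(Y_s)+\pi_xL_s$ and $\nabla\varphi(Y_s)=\nabla\varphi(X_s)$. Therefore $\varphi(Y_s)$ has derivative $\pi_xb(x)$, which gives (\ref{Fac}).
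\end{proof}

We now prove the two remaining implications of Theorem \ref{Th1} in three steps. We write $\Phi^*U$ for the pull-back of a vector field $U$ by a diffeomorphism $\Phi$.

\medskip\noindent
(1) {\it If (\ref{Hor}) holds at $x$, then $\dim I$ is constant near $x$.} Let $U\in V+\sI$ and $U'\in\sI$. For $y$ near $x$ and small $s$, the function $s\mapsto(\e^{sU})^*U'(y)$ is analytic, and its derivatives $(\mathrm{ad}\,U)^kU'(y)$ at $0$ belong to $I(y)$. So it takes values in $I(y)$. Applying this also to $-U$, we see that $\dim I$ is constant along the flow of $U$. If $U_1,\cdots,U_d\in V+\sI$ form a basis at $x$, the points $\e^{s_1U_1}\cdots\e^{s_dU_d}x$ with small $s_i$ fill a neighbourhood of $x$.

\medskip\noindent
(2) {\it (i)$\Rightarrow$(ii).} By (\ref{Hor}) and step (1), Lemma \ref{Le5} applies on a small ball $O$. Let $\varpi$ be the orthogonal projection onto $I(x)$. After shrinking $O$, the map $\Xi:=(\varphi,\varpi)$ is a diffeomorphism on $O$. For small $t$, the distance from $J_t$ to the identity is less than $1$ for every path. Hence, by Lemma \ref{Le2},
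$$
\varpi J_tS_t\supset\varpi J_tI(x)=I(x).
$$
By Lemma \ref{Le4} and (\ref{H}), the law of $(\pi_xL_t,\varpi X_t(y))$ converges in variation, as $y\to x$, to an absolutely continuous law. Translations are continuous in $L^1$, so the law $\mu_y$ of
$$
\big(\varphi(y)+t\pi_xb(x)+\pi_xL_t,\ \varpi X_t(y)\big)
$$
converges in variation to $\mu_x$. Fix a small $\rho>0$ and let $\Omega_t:=\{\sup_{s\leq t}|L_s|\leq\rho\}$. For small $t$ and $y$ near $x$, the last vector equals $\Xi(X_t(y))$ on $\Omega_t$, by (\ref{Fac}). Therefore
$$
\limsup_{y\to x}\|P_t(y,\cdot)-P_t(x,\cdot)\|\leq4\mP(\Omega_t^c),
$$
and the first limit in (\ref{Small}) follows.

\medskip\noindent
(3) {\it (iv)$\Rightarrow$(i).} Put $V_0:=V\cap I(x)$, choose $V_1$ with $V=V_0\oplus V_1$, and write $L=L^0+L^1$ accordingly. Near $x$, $\sI':=\sI+V_0$ is a Lie algebra of analytic vector fields. By Nagano's theorem \cite{Na}, there is a submanifold $M\ni x$, closed in a small ball about $x$, with $T_yM=\{U(y):U\in\sI'\}$ for all $y\in M$. In particular $\dim M=\dim I(x)$.

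Let $\Phi_s$ be the flow of $b$. For small $s$, small $v\in V$ and $v_0\in V_0$, the fields
$$
\Phi_s^*\big(b(\cdot+v)-b\big)\ \mbox{ and }\ \Phi_s^*v_0
$$
are tangent to $M$ near $x$. Indeed, they are analytic in $(s,v)$, and their Taylor coefficients at $(0,0)$ lie in $\sI'$. The process $Y_s:=\Phi_{-s}(X_s(x)-L_s)$ solves
$$
\dot Y_s=\Phi_s^*\big(b(\cdot+L_s)-b\big)(Y_s),\ \ Y_0=x.
$$
So $Y_t\in M$ on $\Omega_t$, if $\rho$ and $t$ are small. Following the field $\Phi_t^*L^0_t$ from $Y_t$ for unit time, we get $\Phi_{-t}(X_t-L^1_t)\in M$. That is,
\begin{align}
X_t(x)\in L^1_t+\Phi_t(M)\ \mbox{ on }\Omega_t.\label{Leaf}
\end{align}

Suppose that (\ref{H}) fails. If (\ref{Hor}) fails as well, then $\dim V_1+\dim M<d$, so $V_1+\Phi_t(M)$ is null and $\mathrm{s}(P_t(x,\cdot))\geq\mP(\Omega_t)$. Otherwise $\dim V_1+\dim M=d$ and $\pi_x:V_1\to I(x)^\perp$ is an isomorphism. Then the law of some $L^1_{t_0}$ on $V_1$ has a singular part of mass $a>0$. Since $\mathrm{s}(\mu*\mu')\leq\mathrm{s}(\mu)\mathrm{s}(\mu')$, for $t=t_0/n$ there is a null set $A\subset V_1$ with $\mP(L^1_t\in A)\geq a^{1/n}$. The set $A+\Phi_t(M)$ is a smooth image of the null set $A\times M$, so it is null. By (\ref{Leaf}),
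$$
\mathrm{s}(P_t(x,\cdot))\geq a^{1/n}-\mP(\Omega_t^c).
$$
In both cases (iv) fails. The theorem is proved.

\section{Proof of Theorem \ref{Th2}}

It suffices to prove statement (ii).

\medskip\noindent
(a) Step (2) above used analyticity only through Lemma \ref{Le2} and the constancy of $\dim I$. It therefore applies without change.

\medskip\noindent
(b) Choose $e_1,\cdots,e_m$ that span $G$ together with $\Ran Q$, and infinite measures $\nu_i\leq\nu$ absolutely continuous along $e_i$. Dividing by $m$, we may assume $\sum\nu_i\leq\nu$. Realize the jumps of $L$ as the superposition of independent Poisson measures with intensities $\nu_1,\cdots,\nu_m$ and $\nu-\sum\nu_i$. Call the jumps coming from $\nu_i$ jumps of type $i$. For such a jump, the conditional law of its $e_i$-coordinate, given its projection on $e_i^\perp$, is absolutely continuous.

Now repeat the proof of Lemma \ref{Le4} with $\varpi$ the identity and $\Theta=0$. This time, move from $\sG$ into $U$ the variables $\xi_{\alpha0}$ of (\ref{KL}) and the $e_i$-coordinates of the jumps of type $i$ and norm greater than $1/n$. The term $L_t$ in $F_y$ becomes an affine function of $u$. The new partial derivatives are
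$$
\frac1t\int_0^tJ_tK_sq_\alpha\dif s\ \ \mbox{ and }\ \ J_tK_Te_i,
$$
where $T$ is the time of a jump of type $i$. They are again Lipschitz in $y$. The first equals $J_tq_\alpha$ modulo $J_tS_t$, since $K_sq_\alpha-q_\alpha=-\int_0^sK_r\nabla b(X_r)q_\alpha\dif r$. The times $T$ accumulate at $0$ as $n\to\infty$. So, by Lemma \ref{Le2}, the span of all the derivatives increases to a space containing
$$
J_t(S_t+G)\supset J_t(I(x)+G)=\mR^d.
$$
Lemma \ref{Le3} gives the conclusion.

\medskip\noindent
(c) We first check that $L$ is non-flat. Suppose that (\ref{NF}) fails for some $W$ with $k=2$, and take a unit vector $v\in V\cap W^\perp$. Then $\langle Q_\eps v,v\rangle=0$ and $\int\langle z,v\rangle^2\nu_\eps(\dif z)=O(\eps^2)$, contrary to {\bf (K)}.

Fix $t>0$. For a starting point $y$ and a driving path $\ell$, put
$$
D_s:=J_tK_s,\ \ \Gamma(y,\ell):=\int_0^tD_s\Pi D_s^*\dif s,
$$
where $\Pi$ is the orthogonal projection onto $V$. By Lemma \ref{Le2} and (\ref{Hor}), $\Gamma(x,L)$ is almost surely invertible. The norm of $D_s$ is bounded by a constant $C_0$, and $D_s$ is Lipschitz in $(y,\ell)$ for the uniform norm $|\cdot|_\infty$. Moreover, uniformly in $y$ and $\ell$,
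\begin{align}
X_t(y,\ell+h)=X_t(y,\ell)+\int_0^tD_s(y,\ell)\dif h_s+O(|h|_\infty^2),\label{Tay}
\end{align}
where $h_0=0$ and the integral means $h_t-\int_0^t\dot D_sh_s\dif s$.

Fix $\delta>0$. Let $\chi(y,\ell)\in[0,1]$ be a Lipschitz function of the least eigenvalue of $\Gamma(y,\ell)$, equal to $0$ when this eigenvalue is at most $\delta$ and to $1$ when it is at least $2\delta$. Define
$$
\mu_y(A):=\mE\big[\chi(y,L)1_A(X_t(y))\big].
$$
Let $\phi$ be a Schwartz function with $\hat\phi=1$ on $\{|\xi|\leq1\}$ and $\hat\phi=0$ on $\{|\xi|\geq2\}$. Put $\phi_j:=2^{jd}\phi(2^j\cdot)$ and $\psi_j:=\phi_j-\phi_{j-1}$. We claim that
\begin{align}
\sum_{j\geq1}\sup_y\|\psi_j*\mu_y\|_{L^1}<\infty.\label{LP}
\end{align}

For large $j$, let $\eps:=2^{-j-1}/C_0$ and $\kappa:=\kappa_\eps\wedge j$, so that $\kappa/\log j\to\infty$. Multiply $Q_\eps$ and $\nu_\eps$ by $\kappa/\kappa_\eps$. Write $L=L'+L''$ with independent L\'evy processes $L'$ and $L''$, where $L''$ is centered and has characteristics $Q_\eps,\nu_\eps$. By Doob's inequality, $\mE|L''|_\infty^2\leq Cj4^{-j}$. Let $m$ be the conditional law of $\int_0^tD_s(y,L')\dif L''_s$ given $L'$. Using (\ref{Tay}), the Lipschitz property of $\chi$ and the bound $\|\nabla\psi_j\|_{L^1}\leq C2^j$, we obtain
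$$
\|\psi_j*\mu_y\|_{L^1}\leq Cj2^{-j}+\mE\big[\chi(y,L')\|\psi_j*m\|_{L^1}\big].
$$
We have $\hat m=\e^{-\Psi}$, where
$$
\Psi(\xi)=\int_0^t\Big[\tfrac12\langle Q_\eps D_s^*\xi,D_s^*\xi\rangle+\int\big(1-\e^{i\langle D_s^*\xi,z\rangle}+i\langle D_s^*\xi,z\rangle\big)\nu_\eps(\dif z)\Big]\dif s.
$$
On the support of $\hat\psi_j$ we have $2^{j-1}\leq|\xi|\leq2^{j+1}$, so $|\langle D_s^*\xi,z\rangle|\leq1$. There, if $\chi(y,L')>0$,
$$
\mathrm{Re}\,\Psi(\xi)\geq\tfrac13\kappa\eps^2\langle\Gamma(y,L')\xi,\xi\rangle\geq c\delta\kappa,\ \ \ |\nabla^k\Psi(\xi)|\leq C_k\kappa2^{-jk},\ k\geq1.
$$
Thus $(\hat\psi_j\hat m)(2^j\cdot)$ is supported in a fixed ball and has $C^{d+1}$-norm at most $C\kappa^{d+1}\e^{-c\delta\kappa}$. The same bound holds, up to a constant, for $\|\psi_j*m\|_{L^1}$. It is $O(j^{-2})$, and (\ref{LP}) follows.

By (\ref{LP}), $\phi_j*\mu_y\to\mu_y$ in variation, uniformly in $y$. Each map $y\mapsto\phi_j*\mu_y$ is continuous in $L^1$, so $y\mapsto\mu_y$ is continuous in variation. Hence
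$$
\limsup_{y\to x}\|P_t(y,\cdot)-P_t(x,\cdot)\|\leq2\mE[1-\chi(x,L)].
$$
Letting $\delta\to0$ completes the proof.

\section{Proof of Theorem \ref{Th3}}

By Lemma \ref{Le1}, it is enough in each case to find $x$, one time $t>0$ and a null set $A$ with $P_t(x,A)>0$.

\subsection*{Proof of (i)}
We confine the solution to a moving curve. Let $N^m$, $m\geq1$, be independent Poisson processes of rate $1$, and let $a_m:=2^{-m^2}$. Put
$$
Z:=\sum_{m\geq1}a_mN^m,\ \ Z^n:=\sum_{m\leq n}a_mN^m,\ \ U_s:=\int_0^s\e^{s-r}\dif Z_r,
$$
and extend these processes by $0$ to negative times.

\medskip\noindent
(1) {\it For each $n$ there is a smooth $g_n$ on $\mR^2$ such that, with probability at least $1-28\cdot4^{-n}$, the processes $g_n(s,U_s)$ and $Z^n_s$ have the same jumps on $[0,1]$.}

Let $\tau:=4^{-n}a_n$, $\delta:=4^{-n}\tau$ and $t_k:=(k-1)\tau$ for $0\leq k\leq1/\tau$. For $s\in[t_k,t_k+2\tau]$,
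$$
\big|\e^{t_k-s}U_s-U_{t_k}-(Z^n_s-Z^n_{t_k})\big|\leq R_k,
$$
where $R_k$ is the increment of $2\tau Z+(Z-Z^n)$ over this interval. Since $\sum_ma_m<1$ and $\sum_{m>n}a_m\leq4^{-n}a_n$, we have $\mE R_k\leq6\delta a_n$. Averaging over $\vartheta\in[0,1]$, we find a number $\vartheta_k$ such that
\begin{align}
\mP\big(\dist(U_{t_k}/a_n+\vartheta_k,\mZ)\leq\delta+R_k/a_n\big)\leq14\delta.\label{Ph}
\end{align}
Let $F$ be smooth with $F(u)=\lfloor u\rfloor$ when $\dist(u,\mZ)\geq\delta$. Let $\chi_k\in C_c^\infty(t_k,t_k+2\tau)$ have sum $1$ on $[0,1]$. Define
$$
g_n(s,u):=a_n\sum_k\chi_k(s)F\big(\e^{t_k-s}u/a_n+\vartheta_k\big).
$$
The process $Z^n/a_n$ is integer valued. So, outside the event in (\ref{Ph}),
$$
F\big(\e^{t_k-s}U_s/a_n+\vartheta_k\big)=\lfloor U_{t_k}/a_n+\vartheta_k\rfloor+(Z^n_s-Z^n_{t_k})/a_n,\ \ s\in[t_k,t_k+2\tau].
$$
There are at most $2/\tau$ values of $k$, and the claim follows.

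\medskip\noindent
(2) For large $R$, there is an event $\Omega_0$ of positive probability on which $\sup_{s\leq1}U_s\leq R$ and the conclusion of step (1) holds for all $n\geq4$. Let $\chi\in C^\infty_c(\mR^2)$ equal $1$ on $[0,1]\times[0,R]$. For a summable sequence $c_n>0$, put
$$
\gamma(s,u):=\int_0^s(2+\tanh r)\dif r+\chi(s,u)\sum_{n\geq4}c_ng_n(s,u),\ \ \ \beta:=\p_s\gamma+u\p_u\gamma.
$$
Choose the $c_n$ so small that $\gamma$ is smooth, $\p_s\gamma\geq1/2$ and $\p_s\beta>0$ everywhere. Define $T(x)$ by $\gamma(T(x),x_1)=x_2$, and let
$$
b(x):=\big(x_1,\ \beta(T(x),x_1)\big),\ \ \ L:=\Big(Z,\ \sum_{n\geq4}c_nZ^n\Big).
$$
Then $b$ has bounded derivatives and $\det\nabla b=\p_s\beta/\p_s\gamma>0$. For $m\geq4$, the jumps $a_m(1,\sum_{n\geq m}c_n)$ of $L$ are pairwise non-parallel, so $V=\mR^2$. By the change of variables formula, on $\Omega_0$ the process $(U_t,\gamma(t,U_t))$ solves (\ref{SDE}) for $t\leq1$, with $x=(0,\gamma(0,0))$. Thus $P_t(x,\cdot)$ charges the graph of $\gamma(t,\cdot)$.

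\subsection*{Proof of (ii)}
We shall construct a subordinator $Z$ and a function $h\in C^\infty_b(\mR^2)$, and consider
\begin{align}
\dif X_t=h(X_t,Y_t)\dif Y_t+\dif Z_t,\ \ \dif Y_t=(2+\tanh X_t)\dif t,\ \ X_0=Y_0=0.\label{Ex}
\end{align}
The drift is $b(x,y)=(2+\tanh x)(h(x,y),1)$. The second component of $\p_1b$ never vanishes, as required.

The idea is as follows. We expand $X$ in a mixed radix. The noise randomizes each digit, and it does so faster for finer digits. The drift, which uses $Y$ as a clock, can add a function of coarse digits to a much finer digit and still be smooth. In this way a digit not yet hit by the noise can serve as a memory, with whose help the jumps of a finer digit are detected and undone. When the memory is hit, the digit it protected becomes the next memory. A long chain of such digits keeps its last member intact until time $1$.

\medskip\noindent
(1) {\it The noise.} Cut $\{1,2,\cdots\}$ into consecutive blocks, the $n$-th having $4k$ elements, where $k:=100n^3$. Put $\eps_n:=n/k$, so that $\sum\eps_n<1/50$. Put $N:=4k^2$, and choose integers $p$ and $M$ with
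\begin{align}
2kN^2(2N+8)\leq\eps_np,\ \ \ 6(4kn)^2+4kn+6N+1\leq\eps_nM.\label{Par}
\end{align}
The letters $k,N,p,M$ always refer to the block under discussion. Denote the odd indices of a block by
$$
c_1<\cdots<c_k<r_1<\cdots<r_k.
$$
To each odd index $i$ attach integers $m_i$, $D_i:=pm_i$ and $q_i:=p^2m_i$, by the downward recursion
$$
m_{r_k}:=1,\ \ m_{c_j}:=q_{r_j},\ \ m_{r_{j-1}}:=(D_{c_j})^{M+1}.
$$
The integers $q_i\geq2$ for even $i$ will be chosen in step (2). Put $a_1:=1$ and $a_{i+1}:=a_i/q_i$. For odd $i$ put $d_i:=pa_{i+1}$, so that $a_i=D_id_i$.

Each index $i$ of block $n$ {\it rings} at the times of a Poisson process of rate $n$. Each ring carries a {\it mark} $u$, uniform on $\{0,\cdots,q_i-1\}$. All these objects are independent. At such a ring, $Z$ jumps by
$$
ua_{i+1}+ud_{c_j}\ \mbox{ if $i=r_j$ for some $j$},\ \ \ \ ua_{i+1}\ \mbox{ otherwise.}
$$

\medskip\noindent
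(2) {\it The drift.} For odd $i$, let $\rho_i(x)\in\{0,\cdots,D_i-1\}$ be the integer nearest to $x/d_i$, reduced modulo $D_i$. Call $x$ {\it safe} for $i$ if $\dist(x/d_i,\mZ+\frac12)\geq1/p$.

For each block in turn and each $l=1,\cdots,M$, choose a closed interval in $(3(l-1)/M,3l/M)$ of positive length at most $M^{-2}$. Call it the $l$-th {\it tick}. Inside it choose $2(k-1)$ disjoint closed intervals of positive length, called {\it windows}. We choose the ticks so that they contain no endpoint of a window of an earlier block. The components of the complement in $[0,3]$ of the ticks of a block are its {\it gaps}. They have length at most $6/M$.

To the windows of the $l$-th tick we assign, in any order, the following {\it operations}, two for each $j=2,\cdots,k$. Each has a target index, one or two source indices, and an amount depending on $x$.
\begin{itemize}
\item {\it Record.} The target is $r_{j-1}$, the source is $c_j$, and the amount is $(D_{c_j})^l\rho_{c_j}(x)d_{r_{j-1}}$.
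\item {\it Repair.} The target is $r_j$, and the sources are $c_j$ and $r_{j-1}$. Let $\gamma$ be the coefficient of $(D_{c_j})^{l-1}$ in the expansion of $\rho_{r_{j-1}}(x)$ in base $D_{c_j}$. Let $u\in\{0,\cdots,D_{c_j}-1\}$ be the residue of $\rho_{c_j}(x)-\gamma$. The amount is $-ua_{r_j+1}$ if
\begin{align}
\rho_{r_{j-1}}(x)<m_{r_{j-1}}\ \mbox{ and }\ u<m_{c_j},\label{Test}
\end{align}
and it is $0$ otherwise.
\end{itemize}

Let $o$ be an operation with target $i$. Its amount is periodic in $x$, bounded by $a_i$, and locally constant near the points that are safe for its sources. Let $g_o$ be a smooth periodic function with $|g_o|\leq a_i$ that equals the amount at these points. The sources are at most $i-2$, so $g_o/a_i$ can be chosen independently of the even-indexed $q_{i-1},q_{i+1},\cdots$. Let $\beta_o$ be a smooth nondecreasing function, equal to $0$ to the left of the window of $o$ and to $1$ to its right. Define recursively
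\begin{align}
\tilde g_o(x,y):=g_o\Big(x-\sum_{o'}\beta_{o'}(y)\tilde g_{o'}(x,y)\Big),\ \ \ h(x,y):=\sum_o\beta_o'(y)\tilde g_o(x,y).\label{Defh}
\end{align}
Here $o'$ runs over the operations of earlier blocks whose windows contain that of $o$.

For $i=3,5,\cdots$ in turn, choose $q_{i-1}$ so large that the terms of $h$ with target $i$ have total $C^i$-norm at most $2^{-i}$. This is possible because these terms are $a_i=a_{i-1}/q_{i-1}$ times functions that are already fixed. Require also $q_{i-1}\geq4(N+2M)$, with $N,M$ taken from the block of $i$. Then $h\in C^\infty_b$. Also $\mE Z_1<\infty$, so $Z$ is a well defined subordinator.

\medskip\noindent
(3) {\it $Z_t$ has a density for every $t>0$.} Since $\sum_n400n^3\e^{-nt}<\infty$, almost surely all indices from some $i_0$ on ring before time $t$. Condition on the ring times. Then $Z_t$ has the independent summand $\sum_{i\geq i_0}\Delta_i$, where $\Delta_i$ is the jump at the first ring of $i$.

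If $u_i$ is the mark of that ring, then $\Delta_i\equiv u_ia_{i+1}$ modulo $a_i$. Hence the residue of $\sum_{i_0\leq i<i_1}\Delta_i$ modulo $a_{i_0}$ determines $u_{i_1-1},\cdots,u_{i_0}$ one after another. By counting, this residue is uniform on $a_{i_1}\mZ/a_{i_0}\mZ$. Letting $i_1\to\infty$, we find that $\sum_{i\geq i_0}\Delta_i$ is uniform modulo $a_{i_0}$. So it has a density, and so does $Z_t$.

\medskip\noindent
(4) {\it A good event.} We consider (\ref{Ex}) for $t\leq1$, and say that a time $t$ is in a tick, window or gap if $Y_t$ is. Note that $1<\dot Y<3$. In each block let $\sigma_0:=0$, and let $\sigma_j$ be the time of the first ring of $r_j$ after $\sigma_{j-1}$. Let $\Omega_0$ be the event that every block has the following properties.
\begin{enumerate}
\item[(A)] Its indices ring at most $N$ times in all during $[0,1]$.
\item[(B)] For each of its odd indices $i$, every nonempty sum $s$ of consecutive terms among the first $N$ marks of $i$ satisfies
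$$
(s/p\bmod D_i)\in[2m_i,D_i-2m_i],\ \ \ \dist(s/p,\mZ+\tfrac12)\geq(N+2)/p.
$$
\item[(C)] During $[0,1]$, none of its rings is in one of its ticks, and each of its gaps contains at most one of its rings.
\item[(D)] $\sigma_k>1$.
\end{enumerate}
For block $n$, each property fails with probability at most $\eps_n$. For (A) and (D) this is Markov's inequality for Poisson variables of means $4kn$ and $n$. For (B), there are at most $2kN^2$ sums. Each is uniform modulo $q_i$, so it fails with probability at most $(2N+8)/p$. For (C), the total time spent in ticks is at most $1/M$, so by the compensation formula the expected number of rings in ticks is at most $4kn/M$. The expected number of pairs of rings within time $6/M$ of each other is at most $6(4kn)^2/M$. By (\ref{Par}) we conclude that $\mP(\Omega_0)>1/2$.

From now on we work on $\Omega_0$. Write $X=\sum_iX^i$. Here $X^i$ collects the terms $ua_{i+1}$ from the rings of $i$, the terms $ud_{c_j}$ from the rings of $r_j$ if $i=c_j$, and the displacements caused by the operations with target $i$. By (A), $|X^i|\leq Na_i$ for even $i$, and $|X^i|\leq(N+2M)a_i$ for odd $i$. The last requirement of step (2) then gives
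\begin{align}
\sum_{i'>i}|X^{i'}_t|\leq(N+1)a_{i+1}=\frac{N+1}{p}d_i\ \ \mbox{ for odd $i$ and $t\leq1$}.\label{Tail}
\end{align}

\medskip\noindent
(5) {\it The operations work as intended.} Let $\gamma_{j,l}$ be the value of $\rho_{c_j}(X^{c_j})$ during the $l$-th tick, and let $\gamma_{j,0}:=0$. We claim that $\tilde g_o(X_t,Y_t)$ is constant during the window of each operation $o$, with the following value.
\begin{itemize}
\item For a record, it is $(D_{c_j})^l\gamma_{j,l}d_{r_{j-1}}$.
\item For a repair, it is $-ua_{r_j+1}$ if $r_j$ rang with mark $u$ in the preceding gap and before $\sigma_{j-1}$. It is $0$ otherwise.
\end{itemize}
Thus the rings of $r_j$ before $\sigma_{j-1}$ are repaired at the next tick, and the later ones are never repaired.

We use induction on the block and, within a block, on the order of the windows. Let $t$ be in the window of $o$, and let $i$ be a source of $o$. By induction, the sum over $o'$ in (\ref{Defh}) removes exactly the displacements made so far by the unfinished operations of earlier blocks. All other contributions to $X^{i'}$ with $i'<i$ are multiples of $a_i$. So the argument $\tilde x$ of $g_o$ satisfies
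$$
\tilde x\equiv X^i_t+\sum_{i'>i}X^{i'}_t\pmod{a_i}.
$$
Moreover $X^i_t=(w+s/p)d_i$, where $w$ is an integer and $s$ is the sum of the marks of $i$ that have occurred and have not been repaired. This sum is empty or is as in (B). By (B) and (\ref{Tail}), $\tilde x$ is safe for $i$ and $\rho_i(\tilde x)=\rho_i(X^i_t)$. By (C), the latter is constant during the window. This proves the claim for a record.

Now let $o$ be a repair, and first take $i=r_{j-1}$. Then $w\in[0,m_i)$ consists of the records made so far, and its digit of order $l-1$ is $\gamma_{j,l-1}$. If $r_{j-1}$ has no unrepaired ring, then $\rho_i(\tilde x)=w$. In that case the first test in (\ref{Test}) is passed and $\gamma=\gamma_{j,l-1}$. If $r_{j-1}$ has an unrepaired ring, then $\rho_i(\tilde x)\in[2m_i,D_i-m_i)$ by (B), and the first test fails.

Next consider the residue of $\gamma_{j,l}-\gamma_{j,l-1}$ modulo $D_{c_j}$. By (C) there are three cases for the preceding gap.
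\begin{itemize}
\item Neither $r_j$ nor $c_j$ rang. The residue is $0$, so the amount is $0$.
\item $c_j$ rang with mark $u'$. The residue is within $1$ of $u'/p$, so it is at least $m_{c_j}$ by (B). The amount is $0$.
\item $r_j$ rang with mark $u$. The residue is $u<m_{c_j}$. If this ring came before $\sigma_{j-1}$, then by (C) the whole tick does too. All past rings of $r_{j-1}$ then came before $\sigma_{j-2}$ and in earlier gaps, so they have been repaired, and the amount is $-ua_{r_j+1}$. If this ring came after $\sigma_{j-1}$, the ring of $r_{j-1}$ at $\sigma_{j-1}$ is unrepaired, and the amount is $0$.
\end{itemize}
The claim is proved.

\medskip\noindent
(6) {\it Conclusion.} Call $t\in[0,1]$ {\it quiet} if, for every block, $t$ is in a gap in which that block has not yet rung. By (A) and (\ref{Par}), the set of quiet times has measure at least $1-\sum\eps_n>1/2$. At a quiet time no operation is in progress. By (D) and step (5), in each block all past rings of $i=r_k$ have been repaired, and this index receives no records. Hence $X^i_t=0$, and (\ref{Tail}) shows that $X_t$ belongs to
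$$
A:=\Big\{x:\ \dist(x,a_{r_k}\mZ)\leq(N+1)p^{-2}a_{r_k}\mbox{ for every block}\Big\}.
$$
This set is null, because $(N+1)p^{-2}\to0$ as $n\to\infty$. On the other hand, $\int_0^1\mP(X_t\in A)\dif t\geq1/4$. So $P_t(0,A\times\mR)>0$ for some $t>0$, and the proof is complete.

\section{Proofs of Corollary \ref{Co} and Proposition \ref{Pr}}

\begin{proof}[Proof of Corollary \ref{Co}]
By Theorem \ref{Th1}, it suffices to show that if (\ref{Hor}) holds everywhere, then $I\equiv\mR^d$. By step (1) in the proof of that theorem, $\dim I$ is constant. By Lemma \ref{Le5}, $V\cap I(y)$ is locally constant, hence constant. If $V_1$ is a complement of this space in $V$, then $V_1\oplus I(y)=\mR^d$ for all $y$. The proof of Lemma \ref{Le5} does not use the compact support of $b$, so the lemma applies with $O=\mR^d$ and any $x$.

In the first case take $x=x_0$. The function $\nabla\varphi(y)(b(y)-b(x_0))$ vanishes identically. Differentiating at $x_0$ gives $\pi_{x_0}\nabla b(x_0)=0$, so $\pi_{x_0}=0$.

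In the second case, start $X$ from the invariant measure. By (\ref{Fac}), the family $(\pi_xL_t+t\pi_xb(x))_{t\geq0}$ is tight. Its characteristic functions $\e^{-t\psi}$ are then equicontinuous at $0$, so $\mathrm{Re}\,\psi=0$ near $0$ and $\pi_xL$ is deterministic. By the minimality of $V$, this means $\pi_xV=0$. With (\ref{Hor}) we get $\pi_x=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr}]
The bracket computation is the usual one for Brownian heat baths (cf. \cite{RT}). Fix a point, and let $\sM$ be the module generated by $V+\sI$ over the germs of smooth functions at that point. It is stable under taking brackets with $b$ and with its own elements, and it contains $\p_{u_1}$.

Suppose that $\p_{u_1},\cdots,\p_{u_i}\in\sM$. Since $[\p_{u_i},b]=\p_{z_i}-\gamma_i\p_{u_i}$, we have $\p_{z_i}\in\sM$. If $i<n$ and $k\geq1$, then
$$
(\mathrm{ad}\,\p_{z_i})^kb\equiv\pm U_2^{(k+1)}(z_{i+1}-z_i)\p_{u_{i+1}}\ \ \mbox{ modulo }\p_{u_1},\cdots,\p_{u_i}.
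$$
For some $k$ the coefficient does not vanish at the given point, so $\p_{u_{i+1}}\in\sM$. By induction, (\ref{Hor}) holds. The assertions for $G=V$ and for {\bf (K)} follow from Theorem \ref{Th2}. If $z_0$ is a nondegenerate critical point of $E$, then $b(z_0,0)=0$ and $\nabla b(z_0,0)$ is invertible, so Corollary \ref{Co} applies.
\end{proof}

\end{document}
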